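\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\tb{\overline{\theta}}
\def\tmin{\theta_{\textup{min}}}
\def\tmax{\theta_{\textup{max}}}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The mutation threshold for an evolving Allee effect]{The mutation threshold for an evolving Allee effect: on the ``E.~or~P.'' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $u_t=du_{xx}+\alpha u_{\theta\theta}+u(\rho-\theta)(1-\rho)$, $\rho=\int u\,d\theta$, in the range $\tmin<1/2\le(\tmin+\tmax)/2$, where Alfaro, Girardin, Hamel and Roques left the possibility of persistence open. We prove their conjecture in the critical case $\tmin+\tmax=1$. In the super-critical case, we prove that all solutions go extinct when a principal eigenvalue is at least $1/2$, and that some solutions persist when $\alpha$ is smaller than the corresponding value by a squared logarithmic factor. Close to the critical case, we prove that there is a sharp threshold $\alpha^\star$, find its asymptotics, and show that all solutions go extinct at $\alpha=\alpha^\star$. The conjectured criterion ``persistence is possible if and only if $\alpha\le\alpha^\star$'' is therefore false in general.
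\end{abstract}

\keywords{Allee effect, structured population, sharp threshold, comparison principle}
\subjclass[2020]{35K57, 35R09, 92D15, 92D25}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Position of the problem}

Alfaro, Girardin, Hamel and Roques \cite{AGHR} introduced the model
\begin{equation}\label{eq}
\begin{cases}
u_t=du_{xx}+\alpha u_{\theta\theta}+u(\rho-\theta)(1-\rho), & t>0,\ x\in\R,\ \theta\in\Theta=(\tmin,\tmax),\\
u_\theta=0, & t>0,\ x\in\R,\ \theta\in\partial\Theta,
\end{cases}
\end{equation}
where $\rho(t,x)=\int_\Theta u(t,x,\theta)\,d\theta$, $d,\alpha>0$ and $\tmax<1$. Initial data are continuous, nonnegative, nonzero and compactly supported. A solution \emph{goes extinct} if it tends uniformly to $0$ as $t\to+\infty$, and \emph{persists} otherwise. We say that it \emph{spreads} if $\sup_{|x|\le ct}|\rho(t,x)-1|\to0$ for some $c>0$. Our subject is the set
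\[
\cP=\{\alpha>0:\ \text{some solution of \eqref{eq} persists}\}.
\]
Throughout the paper we assume that
\begin{equation}\label{range}
\tmin<\frac12\le\frac{\tmin+\tmax}{2},
\end{equation}
which is exactly the range where the classification of \cite{AGHR} is incomplete. We write
\[
\ell=\tmax-\tmin,\qquad m=\frac{\tmin+\tmax}2,\qquad \ep=2m-1,\qquad \delta=\frac12-\tmin .
\]
Then $\tmin>0$, $\ell=2\delta+\ep<1$ and $1/2\le m<3/4$. The case $\ep=0$ is called critical and the case $\ep>0$ super-critical.

\subsection{Biological context}

The trait $\theta$ is the density below which an individual has a negative growth rate, and $\alpha$ measures mutations. A population with a single fixed trait can invade only if this trait is less than $1/2$. Under \eqref{range}, such traits are available, but mutations pull the mean trait towards the nonviable value $m$. Selection acts in the opposite direction, with intensity $1-\rho$. It is thus switched off wherever the population is well established, and survival is decided at the edges of the occupied region.

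\subsection{Mathematical context}

Let $(\lambda_\alpha,\varphi_\alpha)$ be the principal eigenpair of $-\alpha\partial_{\theta\theta}+\theta$ in $\Theta$ with Neumann conditions. As $\alpha$ runs over $(0,+\infty)$, $\lambda_\alpha$ increases continuously from $\tmin$ to $m$. It is proved in \cite{AGHR} that all solutions persist if $\lambda_\alpha\le0$, that small solutions go extinct if $\lambda_\alpha>0$, that some solutions persist if $m<1/2$, and that none does if $\tmin\ge1/2$. In the super-critical case, extinction is also proved when $\alpha$ exceeds a constant depending on $\Theta$ and on the size of the initial datum. No persistent solution is obtained under \eqref{range}. On the basis of simulations, \cite[Section~1.5]{AGHR} proposes the following ``E.~or~P.~conjecture''.
\begin{enumerate}
\item[(C1)] If $\ep=0$, then $\cP=(0,+\infty)$.
\item[(C2)] If $\ep>0$, then $\cP=(0,\alpha^\star]$ for some $\alpha^\star>0$.
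\end{enumerate}
In (C2), survival is expected to come from concentration near $\tmin$.

We know of no later progress on these statements. Among related works, Alfaro and Ducrot \cite{AD} prove evolutionary rescue for a system coupling the density to a mean Allee threshold, and Erm and Phillips \cite{EP} simulate an individual-based model with evolving resistance to the Allee effect. Alfaro, Chane Ki Chune and Roques \cite{ACR} consider a bistable equation with nonlocal competition and no space variable, in which both small and large data may go extinct while intermediate ones persist. As in that work, a major difficulty with \eqref{eq} is that the pointwise order between solutions is not preserved.

\subsection{Summary of the main results}

A constant is called \emph{universal} if it is independent of $d$, $\alpha$, $\Theta$ and the solution, and $\asymp$ means equality up to positive universal factors. When $\ep>0$, we define $\alpha^\dagger$ by
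\[
\lambda_{\alpha^\dagger}=\frac12 .
\]
It satisfies $\alpha^\dagger\asymp\ell\delta^3/\ep$, see Section~\ref{ss:known}. Our results are gathered in Table~\ref{tab}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Trait interval & E. or P. & E.\\
\hline
$\ep=0$ & all $\alpha>0$ & never\\
$0<\ep\le c_2\ell^2$ & $\alpha<\alpha^\star$ & $\alpha\ge\alpha^\star$\\
any $\ep>0$ & $\alpha\le c\,\alpha^\dagger/|\ln\delta|^2$ & $\alpha\ge\alpha^\dagger$\\
\hline
\end{tabular}
\vskip 0.3cm
\caption{Outcomes under \eqref{range}. E.: all solutions go extinct. E.~or~P.: some go extinct and some persist. The constants $c,c_2>0$ are universal.}
\label{tab}
\end{table}

\begin{enumerate}
\item \emph{If $\lambda_\alpha\ge1/2$, all solutions go extinct} (Theorem~\ref{th:ext}). For $\Theta=(0.2,0.9)$, $\alpha^\dagger$ is approximately $0.04$. The bound of \cite{AGHR} is about $259$ in that case, and the threshold observed there numerically is about $0.0075$.
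\item \emph{Conjecture {\rm(C1)} is true}, and some solutions even spread (Theorem~\ref{th:crit}).
\item \emph{For every super-critical interval, persistence is possible for small $\alpha$.} More precisely, by Theorems~\ref{th:ext} and~\ref{th:pers},
\begin{equation}\label{twosided}
\big(0,\,c\,\alpha^\dagger/|\ln\delta|^2\big]\subset\cP\subset(0,\alpha^\dagger).
\end{equation}
For $\alpha$ small enough, there are spreading solutions whose mean trait is $\tmin+O(\alpha^{1/3})$ outside the saturated region (Theorem~\ref{th:spread}).
\item \emph{If $0<\ep\le c_2\ell^2$, then $\cP$ is the open interval $(0,\alpha^\star)$}, where $\alpha^\star=\ell^4/(120\,\ep)+O(\ell^2)$ (Theorem~\ref{th:sharp}). So a sharp threshold exists in this range, but \emph{{\rm(C2)} is false as stated}, because of its endpoint. This applies for instance to $\Theta=(1/4,3/4+\ep)$ with $\ep>0$ small.
\end{enumerate}

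The last result rests on a hidden monotonicity: when $\alpha\ge5\ell^2$, the equation preserves, on a suitable bounded set, the order defined by a circular cone of $L^2(\Theta)$.

\subsection{An open question}

When $\ep>c_2\ell^2$, we do not prove that $\cP$ is an interval. By \eqref{twosided}, any alternation between the two outcomes is confined to a window whose endpoints have ratio $O(|\ln\delta|^2)$. The simulations of \cite{AGHR}, for which $\alpha/\ell^2$ is small, indicate stable stationary pulses near the threshold. The endpoint may well belong to $\cP$ for such parameters.

\subsection{Organization of the paper}

Section~\ref{s:prel} contains known facts and a moment inequality. Items (1)--(3) are proved in Section~\ref{s:pe}, and item (4) in Section~\ref{s:sharp}.

\section{Preliminaries}\label{s:prel}

\subsection{Rescaling and known results}\label{ss:known}

We rescale $x$ so that $d=1$, set $y=(\theta-\tmin)/\ell\in(0,1)$, and replace $u$ by $\ell u$. With
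\[
\mu=\frac{\alpha}{\ell^2},\qquad \sigma(y)=y-\frac12,\qquad \theta=m+\ell\sigma,\qquad \rho=\int_0^1u\,dy,\qquad \eta=1-\rho,
\]
the problem becomes
\begin{equation}\label{eqy}
u_t=u_{xx}+\mu u_{yy}+\eta(\rho-\theta)u,\qquad u_y=0\ \text{ at }y=0,1.
\end{equation}
The mean trait $\tb=\rho^{-1}\int_0^1\theta u\,dy$ lies in $\Theta$, and
\begin{equation}\label{eqrho}
\cL\rho=0,\qquad\text{where }\ \cL=\partial_t-\partial_{xx}-\eta(\rho-\tb).
\end{equation}
We use the following facts from \cite[Section~2]{AGHR}. Solutions are unique, global and bounded, and they are smooth and positive for $t>0$. They tend to $0$ as $|x|\to\infty$, locally uniformly in $t$. One has $\rho\le\max(1,\max\rho(0,\cdot))$ and
\begin{equation}\label{limsup}
\limsup_{t\to+\infty}\ \sup_\R\rho(t,\cdot)\le1.
\end{equation}
Extinction is equivalent to $\sup_\R\rho(t,\cdot)\to0$. Moreover, by Gronwall's lemma, solutions depend continuously on their data in the sup norm, on bounded time intervals.

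A $C^1$ function $g$ is \emph{bistable} on $[r_-,r_+]$ if $g(r_\pm)=0$, $g'(r_\pm)<0$ and $g$ has exactly one zero in $(r_-,r_+)$. For the equation $\zeta_t=\zeta_{xx}+g(\zeta)$, the results of Fife and McLeod \cite{FM} give the following.
\begin{enumerate}
\item[(B1)] If $[r_-,r_+]=[0,1]$ and $\int_0^1g>0$, there are $c>0$ and a compactly supported $1$-Lipschitz datum $\zeta_0:\R\to[0,1)$ such that $\inf_{|x|\le ct}\zeta(t,x)\to1$.
\item[(B2)] If $\int_{r_-}^{r_+}g<0$, and if the datum takes values in $[r_-,r_+]$ and tends to $r_-$ at $\pm\infty$, then $\zeta(t,\cdot)\to r_-$ uniformly.
\end{enumerate}
We set
\[
f_\gamma(r)=r(1-r)\Big(r-\frac12+\gamma\Big),\qquad \Phi(x)=\frac1{1+e^{x/\sqrt2}},
\]
so that $\Phi''+f_0(\Phi)=0$ and $\Phi'=-\Phi(1-\Phi)/\sqrt2$. Differential inequalities for nonsmooth functions are meant in the sense of distributions. For bounded continuous functions they imply the corresponding Duhamel inequalities, so the maximum principle applies to them.

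Finally, $\lambda_\alpha=\tmin+\ell k(\alpha/\ell^3)$, where $k(\tau)\in(0,1/2)$ is the principal Neumann eigenvalue of $-\tau\partial_{yy}+y$ in $(0,1)$. Classically, $k(\tau)\asymp\tau^{1/3}$ as $\tau\to0$ (Airy scaling) and $1/2-k(\tau)\sim1/(120\tau)$ as $\tau\to+\infty$ (second order perturbation). Hence $\tau\asymp k^3/(1/2-k)$ on $(0,+\infty)$. Taking $k=\delta/\ell$ gives $\alpha^\dagger\asymp\ell\delta^3/\ep$.

\subsection{Solutions that are monotone in the trait}

We call a solution \emph{admissible} if its datum is $\rho_0(x)p_0(y)$, where $\rho_0:\R\to[0,1]$ is $1$-Lipschitz and $p_0$ is a smooth nonincreasing probability density, constant near $0$ and near $1$. Then $0\le\rho\le1$. As observed in \cite[Section~3.5]{AGHR}, $u_y$ solves a linear Dirichlet problem with source $-\ell\eta u\le0$, so that $u_y\le0$ and $\tb\le m$. By \eqref{eqrho} and standard estimates for the heat equation,
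\begin{equation}\label{reg}
|\eta_t-\eta_{xx}|\le\rho\eta,\qquad |\rho(t,x)-\rho(t',x')|\le C\big(|x-x'|+|t-t'|^{1/2}\big),
\end{equation}
with $C$ universal. We measure the quality of the trait distribution by
\[
z=\frac1\rho\int_0^1h\,u\,dy,\qquad h(y)=\sin^2\frac{\pi y}2 .
\]

\begin{lem}[A moment inequality]\label{lem:z}
There is a universal $c_0>0$ such that admissible solutions satisfy, for $t>0$, $0<z\le1/2$,
\begin{equation}\label{ztheta}
\tb\le\tmin+\ell\sqrt z,\qquad \tb\le m-\frac\pi8\,\ell\,(1-2z),
\end{equation}
and
\begin{equation}\label{zineq}
\cL(\rho z)\le\rho\Big[\pi^2\mu\Big(\frac12-z\Big)-c_0\ell\,\eta\,z^{3/2}\Big].
\end{equation}
\end{lem}

\begin{proof}
The first inequality of \eqref{ztheta} follows from $h(y)\ge y^2$. Since $u_y\le0$ and $\sin\pi y\le4y(1-y)$, two integrations by parts give
\[
0\le\frac1\pi\int_0^1|u_y|\sin\pi y\,dy=\rho(1-2z)\le\frac4\pi\int_0^1y(1-y)|u_y|\,dy=\frac{8\rho(m-\tb)}{\pi\ell}.
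\]
This proves $z\le1/2$ and the second inequality. Next, regard $y$ as a random variable with density $u/\rho$. Testing \eqref{eqy} against $h$ gives
\[
\cL(\rho z)=\rho\big[\pi^2\mu(1/2-z)-\ell\eta\operatorname{Cov}(y,h(y))\big].
\]
A nonincreasing density is a mixture of uniform densities on intervals $[0,S]$, $0<S\le1$ (Khinchin's representation). The conditional means of $y$ and $h(y)$ given $S$ both increase with $S$, so their covariance is nonnegative. The conditional covariance of $y$ and $h(y)$ is a positive continuous function of $S$, equivalent to $\pi^2S^3/48$ as $S\to0$. Hence $\operatorname{Cov}(y,h(y))\ge c_0\,\mathbb E S^3$. Since $h(y)\le\pi^2y^2/4$, we have $z\le\mathbb ES^2\le(\mathbb ES^3)^{2/3}$, and \eqref{zineq} follows.
\end{proof}

\section{Persistence versus extinction}\label{s:pe}

\subsection{$\lambda_\alpha\ge1/2$ rules out persistence}

\begin{thm}[Systematic extinction]\label{th:ext}
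If $\lambda_\alpha\ge1/2$, then every solution of \eqref{eq} goes extinct.
\end{thm}

Selection is strongest when $\rho=0$, and it then produces the profile $\varphi=\varphi_\alpha$, whose mean trait is $\lambda_\alpha$. The next lemma says that no solution does better in the long run. Its proof is a splitting argument of Doeblin type.

\begin{lem}[Comparison with the eigenfunction]\label{lem:split}
For every solution $u$, there is $\kappa\in(0,1)$ such that, for each integer $n\ge0$, one can write
\[
u=\varphi w_n+v_n\quad\text{for }t\ge n,\qquad 0\le v_n\le(1-\kappa)^nu,
\]
with $w_n$ nondecreasing in $y$.
\end{lem}

\begin{proof}
Freeze $\rho$, and view \eqref{eqy} as a linear equation with a bounded coefficient. If $v\ge0$ is a bounded solution of it, then $w=v/\varphi$ satisfies the Neumann condition and
\[
w_t=w_{xx}+\mu w_{yy}+2\mu\frac{\varphi'}{\varphi}w_y+(\rho\eta+\rho\theta-\lambda_\alpha)w .
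\]
Therefore $P=w_y$ vanishes at $y=0,1$ and solves, with a bounded coefficient $b$,
\begin{equation}\label{eqP}
P_t=P_{xx}+\mu P_{yy}+2\mu\frac{\varphi'}{\varphi}P_y+bP+\ell\rho w .
\end{equation}
In particular, if $w$ is initially independent of $y$, it remains nondecreasing in $y$.

Furthermore, $v(t+1)$ lies between two fixed positive multiples of $e^{\partial_{xx}}e^{\mu\partial_{yy}}v(t)$, and the kernel of $e^{\mu\partial_{yy}}$ lies between two positive constants. So there is $\kappa\in(0,1)$, independent of $v,t,x$, such that $\min_yw(t+1,x,y)\ge\kappa\max_yw(t+1,x,y)$.

Set $v_0=u$. Given $v_n$, let $v_{n+1}$ solve the linear equation for $t\ge n+1$, starting from
\[
v_n(n+1)-\varphi\,\min_y\frac{v_n(n+1)}{\varphi}.
\]
This datum lies between $0$ and $(1-\kappa)v_n(n+1)$, so $0\le v_{n+1}\le(1-\kappa)v_n$ for $t\ge n+1$. By the first paragraph, $(v_n-v_{n+1})/\varphi$ is nondecreasing in $y$. The lemma follows by induction.
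\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:ext}$]
Integrating the eigenvalue equation gives $\int_0^1(\theta-\lambda_\alpha)\varphi\,dy=0$. Hence, for continuous nondecreasing $w$,
\[
\int_0^1(\theta-\lambda_\alpha)w\varphi\,dy=\int_0^1(\theta-\lambda_\alpha)\big(w-w|_{\theta=\lambda_\alpha}\big)\varphi\,dy\ge0,
\]
with equality only if $w$ is constant. By Lemma~\ref{lem:split}, $\tb\ge\lambda_\alpha-o(1)$ as $t\to+\infty$, uniformly in $x$.

There is also $\kappa_0>0$ such that, for large $t$, $\tb\ge\lambda_\alpha+\kappa_0$ wherever $\rho\ge1/4$. Otherwise, by parabolic estimates, a sequence of translates of $u$ converges to an entire solution $\varphi w$ with $w_y\ge0$, $\rho(0,0)\ge1/4$ and $\tb(0,0)=\lambda_\alpha$. Then $w(0,0,\cdot)$ is a positive constant. So $P=w_y$ has an interior zero minimum at $(0,0,1/2)$, which contradicts \eqref{eqP}.

Choose a smooth nonzero $\chi:\R\to[0,\kappa_0]$ supported in $[1/4,3/4]$, with $|\chi'|\le1/2$. The function $g(r)=r(1-r)(r-1/2-\chi(r))$ is bistable on $[0,1]$ with negative integral. By the above and \eqref{limsup},
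\[
\rho_t\le\rho_{xx}+g(\rho)+o(1)\quad\text{as }t\to+\infty,\text{ uniformly in }x.
\]
For small $q>0$, $g+q$ is bistable with negative integral on an interval $[r_-,r_+]$, where $r_->0$, $r_+>1$, and $r_-\to0$ as $q\to0$. Applying (B2) to the datum $\max(\rho(t_0,\cdot),r_-)$ with $t_0$ large, we get $\limsup_{t\to+\infty}\sup_\R\rho(t,\cdot)\le r_-$. It remains to let $q\to0$.
\end{proof}

\subsection{The critical case $\tmin+\tmax=1$}

\begin{thm}[Possible spreading in the critical case]\label{th:crit}
There is a universal $c_1>0$ with the following property. If
\[
\ep\le\frac{c_1\ell^2}{1+\mu},
\]
then the solution of \eqref{eqy} with datum $\min(1,(L-|x|)_+)$ spreads for all large $L$. In particular, $\cP=(0,+\infty)$ when $\ep=0$.
\end{thm}

\begin{proof}
The solution is admissible, and the constants $c,C$ below are universal. The function $\Gamma=\rho(1-2z)=\int_0^1u\cos\pi y\,dy\ge0$ satisfies
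\[
\Gamma_t-\Gamma_{xx}=-\pi^2\mu\Gamma+\eta(\rho-m)\Gamma+\ell\eta\int_0^1\Big(\frac12-y\Big)\cos(\pi y)\,u\,dy\ge-(1+\pi^2\mu)\Gamma+c\ell\rho\eta .
\]
Indeed the integrand is nonnegative, and $[0,1/4]$ carries at least a quarter of the mass. Fix $t\ge1$ and $x\in\R$, and put $H=(\rho\eta)(t,x)$. By \eqref{reg},
\[
\big[e^{s\partial_{xx}}(\rho\eta)(t-s,\cdot)\big](x)\ge H-C\sqrt s\ge H/2\qquad\text{for }0\le s\le cH^2.
\]
Duhamel's formula then gives
\[
\Gamma(t,x)\ge c\ell H\int_0^{cH^2}e^{-(1+\pi^2\mu)s}\,ds\ge\frac{c\ell H^3}{1+\mu}.
\]
By \eqref{eqrho}, \eqref{ztheta} and $\eta\ge H$, we obtain $\rho_t\ge\rho_{xx}+g(\rho)$ for $t\ge1$, where
\[
g(r)=r(1-r)\big(r-m+\kappa r^3(1-r)^3\big),\qquad\kappa=\frac{c\ell^2}{1+\mu}\le1 .
\]
The last factor of $g$ is increasing, so $g$ is bistable on $[0,1]$. Its integral $\kappa/630-\ep/12$ is positive if $c_1$ is small. Let $\zeta_0$ be given by (B1). Since $\eta(1,\cdot)\le e\cdot e^{\partial_{xx}}\eta(0,\cdot)$, we have $\rho(1,\cdot)\ge\zeta_0$ for large $L$, and we conclude by comparison.
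\end{proof}

\subsection{The super-critical case: small $\alpha$ allows persistence}

\begin{thm}[Possible persistence in the super-critical case]\label{th:pers}
There is a universal $c>0$ such that, if $\ep>0$ and
\begin{equation}\label{smallalpha}
\alpha\le\frac{c\,\ell\,\delta^3}{\ep\,|\ln\delta|^2},
\end{equation}
then some solution of \eqref{eq} persists.
\end{thm}

As long as $\rho$ has no wide plateau close to $1$, selection is felt everywhere and keeps $\tb$ below $1/2$. A shooting argument in the spirit of Wa\.zewski then produces a solution which neither forms such a plateau nor dies.

\begin{proof}
All constants $c,C$ are universal. If $\ep\le c_1\ell^2/2$, then \eqref{smallalpha} with $c$ small gives $\mu\ep\le c_1\ell^2/2$, and Theorem~\ref{th:crit} applies. So we assume $\ep>c_1\ell^2/2$. The number $\gamma=\min(\delta,\ep)/2\in(0,1/4)$ then satisfies $|\ln\gamma|\le C|\ln\delta|$.

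\medskip\noindent\emph{Step 1: a barrier.} Let $\tilde\zeta(x)=\Phi(x-X)+\Phi(-x-X)-1-q$, with $X>0$ and $q\in(0,1)$. For $x\ge0$ and $r=\Phi(x-X)$,
\[
\tilde\zeta''+f_\gamma(\tilde\zeta)=\big[\gamma r(1-r)+f_\gamma(r-q)-f_\gamma(r)\big]+O(e^{-X/\sqrt2}).
\]
Since $f_\gamma'\le-1/8$ in fixed neighborhoods of $0$ and $1$, the bracket is at least $q/8$ for all $r\in[0,1]$ if $q=c\gamma$ with $c$ small. We take $X=C|\ln\gamma|$ with $C$ large. By evenness, $\tilde\zeta''+f_\gamma(\tilde\zeta)>0$ in $\R$. The function $\zeta=\tilde\zeta_+$ is $1$-Lipschitz, is supported in $\{|x|\le C|\ln\gamma|\}$, and satisfies $\zeta(0)>1/2$ and $\zeta\le1-q$.

For an admissible solution, let $T\in[0,+\infty]$ be the infimum of the times at which $\rho(t,\cdot)$ lies above some translate of $\zeta$.

\medskip\noindent\emph{Step 2: selection acts everywhere before time $T$.} Since $\tb\le3/4$,
\[
\eta_t-\eta_{xx}\le\eta(1-\eta)\Big(\eta-\frac14\Big)\le-\frac\eta{10}+\Big(\eta-\frac18\Big)_+ .
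\]
If $\eta(t,\cdot)\le1/8$ on $[x_0-\Lambda,x_0+\Lambda]$, comparison gives
\[
\eta(t+s,x)\le\frac18e^{-s/10}+2e^{2s-\Lambda}\cosh(x-x_0)\qquad\text{for }s\ge0 .
\]
Put $s_0=10|\ln q|$. Fix $\Lambda=C|\ln\gamma|$ so large that $\Lambda^2\ge s_0+2$ and that, for $s=s_0$, the right-hand side is at most $q$ on the support of $\zeta(\cdot-x_0)$. Then $T\le t+s_0$. In other words, for $t<T-s_0$, each closed interval of length $2\Lambda$ contains a point where $\eta>1/8$. By \eqref{reg}, it contains a subinterval of length $c$ where $\eta\ge1/16$. On each such interval $I$ we therefore have the Poincar\'e inequality
\begin{equation}\label{poinc}
\int_IY^2\le C\Lambda^2\int_I(Y_x^2+\eta Y^2)\qquad\text{for }Y\in H^1(I).
\end{equation}

Now let $Y$ solve $Y_t-Y_{xx}+2\eta Y=1$ with $Y(0,\cdot)=0$, so that $0\le Y\le t$. We claim that
\begin{equation}\label{Y}
Y\le C\Lambda^2\qquad\text{for }t\le T+1 .
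\end{equation}
Let $\omega=e^{-\kappa|x-x_0|/\Lambda}$ with $\kappa\in(0,1]$, and $J(t)=\int_\R Y^2\omega$. Then
\[
\frac{J'}2\le-\frac12\int_\R(Y_x^2+\eta Y^2)\,\omega+\frac{\kappa^2}{2\Lambda^2}J+\Big(\frac{2\Lambda J}\kappa\Big)^{1/2}.
\]
The weight $\omega$ varies by a factor at most $e^2$ on each interval $I$. Summing \eqref{poinc} and fixing $\kappa$ small, we get $J'\le-c\Lambda^{-2}J+C(\Lambda J)^{1/2}$, and so $J\le C\Lambda^5$, for $t<T-s_0$. If $\Lambda^2\le t\le T+1$, then $t-\Lambda^2<T-s_0$, and the Cauchy--Schwarz inequality gives
\[
Y(t,x_0)\le\Lambda^2+\big[e^{\Lambda^2\partial_{xx}}Y(t-\Lambda^2,\cdot)\big](x_0)\le\Lambda^2+C\Lambda^{-1/2}J(t-\Lambda^2)^{1/2}\le C\Lambda^2 .
\]
This proves \eqref{Y}.

\medskip\noindent\emph{Step 3: the mean trait.} Define
\[
z_0=\begin{cases}1/2-4\ep/\ell&\text{if }\ep\le\ell/16,\\ \delta^2/(6\ell^2)&\text{if }\ep>\ell/16,\end{cases}
\qquad k=\min\Big(1,\frac{c_0\ell\sqrt{z_0}}{1-2z_0}\Big),\qquad\beta=\pi^2\mu\Big(\frac12-z_0\Big).
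\]
In the first case, $z_0\ge1/4$ and $k\ge c\ell^2/\ep$. In the second case, $k\ge c\delta$. In both cases,
\begin{equation}\label{kz}
kz_0\ge\frac{c\,\delta^3}{\ell\ep}.
\end{equation}
Fix $p_0$ with $\int_0^1hp_0\le z_0$. We show that every admissible solution with this $p_0$ satisfies
\begin{equation}\label{good}
\tb\le\frac12-\gamma\qquad\text{for }0<t\le T+1,\ x\in\R.
\end{equation}

For $z\in[z_0,1/2]$ one has $z^{3/2}\ge\sqrt{z_0}\,(z-z_0)/(1-2z_0)$. By \eqref{eqrho}, \eqref{zineq} and Kato's inequality, $W=\rho(z-z_0)_+$ satisfies
\begin{equation}\label{W}
\cL W\le\beta\rho-k\eta W,\qquad W(0,\cdot)=0 .
\end{equation}
Let $M$ be the supremum of $(z-z_0)_+$ over $0<t\le T+1$, $x\in\R$. On this time range, $D=M\rho-W$ is nonnegative and satisfies $D_t-D_{xx}\ge-2\eta D+kM\rho\eta-\beta$. Together with \eqref{reg}, this shows that $G=kM(1/4-\eta/2)-D$ satisfies
\[
G_t-G_{xx}+2\eta G\le\beta-\frac{kM\eta^2}2\le\beta,\qquad G(0,\cdot)=kM\Big(\frac{\rho_0}2-\frac14\Big)-M\rho_0\le0 .
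\]
Hence $G\le\beta Y\le C\beta\Lambda^2$, where we may take $C\ge1$.

Suppose that $kM>16C\beta\Lambda^2$, and put $M'=(1-k/16)M$. Where $\eta\le1/4$, we have $D\ge kM/16$, so $W\le M'\rho$. On the set $\{W>M'\rho\}$ we thus have $\eta>1/4$, and \eqref{W} gives
\[
\cL(W-M'\rho)\le\rho\,(\beta-kM'/4)\le0.
\]
The maximum principle yields $W\le M'\rho$ everywhere, against the definition of $M$. Therefore $M\le C\Lambda^2\mu(1-2z_0)/k$. By \eqref{kz}, and \eqref{smallalpha} with $c$ small, it follows that $M\le z_0(1-2z_0)/2$. This gives $1-2z\ge4\ep/\ell$ in the first case, and $z\le\delta^2/(4\ell^2)$ in the second. In both cases \eqref{ztheta} yields \eqref{good}.

\medskip\noindent\emph{Step 4: shooting.} For $s\in(0,1]$, consider the admissible solution with datum $s\zeta(x)p_0(y)$, and its time $T=T_s$. Its mass is at most $e^te^{t\partial_{xx}}\zeta$. So, on a bounded time interval, only a bounded set of translates of $\zeta$ can lie below $\rho$, uniformly in $s$. Consequently a finite $T_s$ is attained, and $\{s:T_s\le t_1\}$ is closed in $(0,1]$ for each finite $t_1$. Let
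\[
\mathcal A=\{s:T_s<+\infty\},\qquad\mathcal B=\{s:T_s=+\infty\text{ and the solution goes extinct}\}.
\]

The set $\mathcal A$ contains $1$, and it is open. Indeed, suppose that $\rho(T_s,\cdot)\ge\zeta(\cdot-x_0)$. By \eqref{good}, $\rho_t\ge\rho_{xx}+f_\gamma(\rho)$ up to time $T_s+1$. As $\tilde\zeta$ is a strict subsolution, $\rho(T_s+1,\cdot)>\zeta(\cdot-x_0)$ on the compact support of the latter. This inequality is stable under small changes of $s$.

If $\max\rho(t_1,\cdot)<\tmin$ at some time $t_1$, then $\rho$ stays below $\tmin<\zeta(0)$ afterwards and tends to $0$, because $\tb>\tmin$. So $s\in\mathcal B$ if and only if there is $t_1<T_s$ with $\max\rho(t_1,\cdot)<\tmin$. It follows that $\mathcal B$ is open and contains all small $s$.

Since $(0,1]$ is connected, some $s$ belongs to neither of these disjoint sets. The corresponding solution persists.
\end{proof}

\subsection{Spreading and concentration for small $\alpha$}

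The solutions just constructed do not spread. Behind a spreading front selection is lost, so that a global bound such as \eqref{good} cannot be expected. Instead, we let $z$ grow linearly with the time elapsed since saturation.

\begin{thm}[Possible spreading in the super-critical case]\label{th:spread}
There is $\alpha_0=\alpha_0(\Theta)>0$ such that, for each $\alpha\le\alpha_0$, some solution spreads and satisfies, for every $\beta\in(0,1)$,
\[
\tb(t,x)\le\tmin+C_\beta\,\alpha^{1/3}\qquad\text{whenever }t>0\text{ and }\rho(t,x)\le1-\beta,
\]
where $C_\beta$ depends only on $\beta$ and $\Theta$.
\end{thm}

\begin{proof}
Here constants may depend on $\Theta$, but neither on $\mu<1$ nor on the integer $n$ below. Fix $\theta_1\in(\tmin,1/2)$. For small $\beta_0>0$, let $\vartheta$ be smooth and nondecreasing, equal to $\theta_1$ on $[0,1-2\beta_0]$ and to $m$ on $[1-\beta_0,1]$. We fix $\beta_0$ so that $g(r)=r(1-r)(r-\vartheta(r))$ is bistable with positive integral. Let $c,\zeta_0,\zeta$ be given by (B1). We take an admissible datum $\zeta_0(x)p_0(y)$ with $p_0$ supported in $[0,\mu^{1/3}]$, and we prove by induction on $n\ge0$ that
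\begin{equation}\label{Hn}
\tb\le\theta_1\quad\text{at all points of $(0,n]\times\R$ where }\eta\ge\beta_0 .
\end{equation}
This is void for $n=0$. Assume it for some $n$. Since $\tb\le m$, we have $\rho_t\ge\rho_{xx}+g(\rho)$ in $(0,n]\times\R$.

\medskip\noindent\emph{Step 1: the saturation time.} Let $\mathcal S$ be the set of $(s,x')\in[0,n]\times\R$ such that $\rho(s,\cdot)\ge\zeta_0(\cdot-x')$. It contains $(0,0)$, so
\[
\tau(x)=\inf_{(s,x')\in\mathcal S}\Big(s+\frac{|x-x'|}c\Big)
\]
is finite, nonnegative and $c^{-1}$-Lipschitz. For $0\le t\le n+1$, we claim that:
\begin{enumerate}
\item[(a)] for each $\beta>0$ there is $K$ such that $\eta<\beta$ and $|\rho_x|<\beta$ when $t\ge\tau(x)+K$;
\item[(b)] for each $K>0$ there is $\beta>0$ such that $\eta\ge\beta$ when $t\le\tau(x)+K$.
\end{enumerate}

In case (a), take $K>3$ and $(s,x')\in\mathcal S$ with $t-s\ge|x-x'|/c+K-1$. By comparison, $\rho(t-2,\cdot)\ge\zeta(t-2-s,\cdot-x')$. By (B1), $\eta(t-2,\cdot)$ is then $o(1)$ within distance $c(K-3)$ of $x$, uniformly as $K\to+\infty$. As $|\eta_t-\eta_{xx}|\le\eta\le1$, it follows that $\eta=o(1)$ in $[t-2,t]\times[x-1,x+1]$. Interior estimates give $\eta_x(t,x)=o(1)$.

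In case (b), put $\beta_1=1-\max\zeta_0>0$. If $t\le K+1$, then $\eta\ge\beta_1e^{-K-1}$. Otherwise, $s=t-K-1$ lies in $[0,n]$ and $s<\tau(x)$, so $(s,x)\notin\mathcal S$. Hence $\eta(s,\cdot)>\beta_1$ at some point of $x+\operatorname{supp}\zeta_0$. We conclude from the Lipschitz bound in \eqref{reg} and from $\eta(t,\cdot)\ge e^{-K-1}e^{(K+1)\partial_{xx}}\eta(s,\cdot)$.

By mollification at a fixed scale, we modify $\tau$ by a uniformly bounded amount so that it becomes smooth, with $|\tau'|\le1/c$ and $|\tau''|\le1/4$. Properties (a) and (b) are unaffected.

\medskip\noindent\emph{Step 2: a supersolution for $z$.} By (a), fix $K$ such that $\rho\ge1/2$ and $|\rho_x|\le c/16$ when $t\ge\tau(x)+K$. Let $\psi\in C^2(\R)$ vanish on $(-\infty,K]$, with $\psi'=1$ on $[K+1,+\infty)$ and $0\le\psi''\le2$. Put
\[
\overline z(t,x)=C_1\mu^{2/3}+\pi^2\mu\,\psi(t-\tau(x)).
\]
For $0<t\le n+1$,
\[
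\cL(\rho\overline z)=\pi^2\mu\rho\Big[\psi'\Big(1+\tau''+\frac{2\rho_x}\rho\tau'\Big)-\psi''\tau'^2\Big]\ge\pi^2\mu\rho\Big[\frac{\psi'}2-\frac{\psi''}{c^2}\Big].
\]
The last bracket equals $1/2$ when $t\ge\tau(x)+K+1$. Elsewhere, $\eta$ is bounded from below by (b). So, for a large constant $C_1\ge\pi^2/4$,
\[
\cL(\rho\overline z)\ge\rho\big[\pi^2\mu/2-c_0\ell\eta\,\overline z^{\,3/2}\big].
\]
By \eqref{zineq}, $\cL(\rho z-\rho\overline z)\le0$ wherever $z>\overline z$. Since $\int_0^1hp_0\le C_1\mu^{2/3}$, the maximum principle gives $z\le\overline z$ for $t\le n+1$.

Where $\eta\ge\beta$, property (a) bounds $t-\tau(x)$ from above. There $z=O(\mu^{2/3})$, and $\tb\le\tmin+C_\beta\alpha^{1/3}$ by \eqref{ztheta}. Taking $\beta=\beta_0$, we obtain \eqref{Hn} at rank $n+1$, provided that $\alpha\le\alpha_0$ with $\alpha_0$ independent of $n$. This completes the induction and proves the bound on $\tb$. Finally, $\zeta\le\rho\le1$ for all times, so the solution spreads.
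\end{proof}

\section{A sharp threshold near the critical case}\label{s:sharp}

\begin{thm}[Sharp threshold, with extinction at the threshold]\label{th:sharp}
There are universal $c_2,C>0$ such that, if $0<\ep\le c_2\ell^2$, there is $\alpha^\star>0$ with the following properties:
\begin{enumerate}
\item[(i)] if $\alpha<\alpha^\star$, some solutions of \eqref{eq} spread;
\item[(ii)] if $\alpha\ge\alpha^\star$, every solution of \eqref{eq} goes extinct;
\item[(iii)] $\big|\alpha^\star-\ell^4/(120\,\ep)\big|\le C\ell^2$.
\end{enumerate}
\end{thm}

We first establish a comparison principle for large $\mu$. We then find the value of $m$ for which a standing front exists, and show that this value separates the two outcomes.

\subsection{A comparison principle for large mutation rates}

Let $\|\cdot\|$ be the norm of $\mathbb H=L^2(0,1)$. For $v\in\mathbb H$, set
\[
\langle v\rangle=\int_0^1v\,dy,\qquad\Pi v=v-\langle v\rangle,\qquad\Psi(v)=\langle v\rangle-\|\Pi v\| .
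\]
The function $\Psi$ is superadditive, positively homogeneous and $\sqrt2$-Lipschitz, and $\Psi(v+q)=\Psi(v)+q$ for constants $q$. We write
\[
v\preceq w\quad\Longleftrightarrow\quad\Psi(w-v)\ge0 .
\]
This is a partial order, and $v\preceq w$ implies $\langle v\rangle\le\langle w\rangle$. The reaction term of \eqref{eqy} is
\[
F_m(v)=(1-\langle v\rangle)(\langle v\rangle-m-\ell\sigma)\,v,
\]
and
\[
DF_m(v)w=(1-\langle v\rangle)(\langle v\rangle-\theta)\,w+\langle w\rangle(1+\theta-2\langle v\rangle)\,v .
\]
Thus $\|DF_m(v)\|\le24$ when $\|v\|\le2$ and $m\in[1/2,3/4]$. We put $\cN_m[v]=v_t-v_{xx}-\mu v_{yy}-F_m(v)$. The functions of $(t,x,y)$ in the next lemma are smooth, bounded with values in $\mathbb H$, and satisfy the Neumann condition.

\begin{lem}[Comparison principle]\label{lem:comp}
Let $\mu\ge5$.
\begin{enumerate}
\item[(i)] Suppose that $v_t-v_{xx}-\mu v_{yy}=Jv+E$, where the operator $J(t,x)$ on $\mathbb H$ depends continuously on $(t,x)$ and $\|J\|\le24$. Then $Z=\Psi(v)$ satisfies
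\[
Z_t-Z_{xx}\ge\Psi(Z\,J1)+\Psi(E)\ge-34|Z|+\Psi(E).
\]
\item[(ii)] Suppose that $\|v\|,\|w\|\le2$ and $\cN_m[v]\preceq\cN_m[w]$ for $t>t_0$, and that $v\preceq w$ at $t=t_0$. Then $v\preceq w$ for $t\ge t_0$.
\end{enumerate}
\end{lem}

The lemma combines two classical mechanisms: the invariance of convex sets for systems with equal diffusion coefficients \cite{W,CCS}, and the cone condition that a spectral gap provides in the theory of inertial manifolds \cite{MS}.

\begin{proof}
Let $N=\|\Pi v\|$. Differentiate $(N^2+\iota^2)^{1/2}$, use $\|v_y\|\ge\pi N$, and let $\iota\to0$. This gives
\begin{equation}\label{kato}
N_t-N_{xx}\le-\pi^2\mu N+\|\Pi(Jv+E)\| .
\end{equation}
Hence $Z_t-Z_{xx}\ge\pi^2\mu N+\Psi(Jv)+\Psi(E)$. Since $\|v-Z\|=\sqrt2N$, we have $\Psi(Jv)\ge\Psi(Z\,J1)-48N$. As $5\pi^2>48$, (i) follows. For (ii), apply (i) to $w-v$ with $J=\int_0^1DF_m(v+s(w-v))\,ds$, and use the scalar maximum principle.
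\end{proof}

The states $0$ and $1$ are stable in a sense adapted to this order. Indeed,
\[
\Psi(-DF_m(0)1)=m-\frac{\ell}{\sqrt{12}},\qquad\Psi(-DF_m(1)1)=1-m-\frac{\ell}{\sqrt{12}} .
\]
Both numbers exceed $1/10$ under \eqref{range} (recall that $\tmax<1$), and also for any $\ell<1$ and $m\in[1/2,3/5]$. In either case there is a universal $q_0\in(0,1/4)$ such that
\begin{equation}\label{stable}
\Psi(-DF_m(v)1)\ge\frac1{20}\qquad\text{if }\ \|v\|\le2q_0\ \text{ or }\ \|v-1\|\le2q_0 .
\end{equation}

\subsection{A standing front}

We now fix $\ell\in(0,1)$, put $\nu=1/\mu$, and treat $m$ as an unknown.

\begin{lem}[On the standing front]\label{lem:front}
There is a universal $\nu_0\in(0,q_0/4]$ with the following property. For $0<\nu\le\nu_0$, there are $m^*(\nu)\in(1/2,3/5)$ and a smooth stationary solution $U:\R\to\mathbb H$ of $\cN_{m^*}[U]=0$, with the Neumann condition, such that
\[
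U(-\infty)=1,\qquad U(+\infty)=0,\qquad U'(\pm\infty)=0,\qquad\Psi(-U')>0\ \text{ in }\R .
\]
Moreover, $m^*$ is of class $C^1$, $m^*(0^+)=1/2$ and, uniformly in $\ell$,
\begin{equation}\label{dm}
\frac{dm^*}{d\nu}=\ell^2\Big(\frac1{240}+O(\nu)\Big)\ge\frac{\ell^2}{480}.
\end{equation}
\end{lem}

\begin{proof}
All estimates are uniform in $\ell$. Let $P=\Phi(1-\Phi)$, and let $\mathcal X$ be the space of pairs $(\phi,n)\in H^2(\R)\times\R$ with $\int_\R\phi P=0$. For $(\phi,n)$ in the unit ball of $\mathcal X$, set $\rho=\Phi+\phi$, $\eta=1-\rho$ and $m=1/2+n$. We look for $U=\rho-\ell\nu\omega$ with $\omega\in\mathcal H=L^2(\R;\Pi\mathbb H)$. Let $A=-\partial_{yy}\ge\pi^2$ be the Neumann Laplacian on $\Pi\mathbb H$, and $B\omega=\eta\,\Pi((\rho-m-\ell\sigma)\omega)$. The equation $\cN_m[U]=0$ is equivalent to
\begin{align}
(A-\nu\partial_{xx}-\nu B)\,\omega&=\rho\eta\sigma,\label{f1}\\
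\rho''+\rho\eta(\rho-m)+\ell^2\nu\,\eta\langle\sigma\omega\rangle&=0.\label{f2}
\end{align}

\medskip\noindent\emph{Step 1: solving \eqref{f1}.} The operator $T_\nu=(A-\nu\partial_{xx})^{-1}$ on $\mathcal H$ commutes with $\partial_x$, is smooth in $\nu>0$, and satisfies $\|T_\nu\|\le1$ and $\|\nu\partial_{xx}T_\nu\|\le1$. The operator $B$ is uniformly bounded. So, for small $\nu$, $R=(A-\nu\partial_{xx}-\nu B)^{-1}$ exists and is uniformly bounded, and $\omega=R(\rho\eta\sigma)$. Since $\rho\eta$ is bounded in $H^2(\R)$, we have in $\mathcal H$
\begin{gather*}
\omega_{xx}=T_\nu\big((\rho\eta)''\sigma\big)+\nu\partial_{xx}T_\nu B\omega=O(1),\qquad\partial_\nu\omega=R(\omega_{xx}+B\omega)=O(1),\\
\omega-\rho\eta A^{-1}\sigma=\nu A^{-1}(\omega_{xx}+B\omega)=O(\nu).
\end{gather*}
Also $\langle\sigma A^{-1}\sigma\rangle=\int_0^1(y(1-y)/2)^2dy=1/120$. Thus $Q(\phi,n,\nu)=\eta\langle\sigma\omega\rangle$ is a $C^1$ map with values in $L^2(\R)$, uniformly bounded together with its first derivatives, and $Q=\rho\eta^2/120+O(\nu)$.

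\medskip\noindent\emph{Step 2: solving \eqref{f2}.} The map $(\phi,n)\mapsto\rho''+\rho\eta(\rho-m)$ is smooth from $\mathcal X$ to $L^2(\R)$ and vanishes at the origin. Its differential there is
\[
\mathcal M(\phi,n)=\phi''+f_0'(\Phi)\phi-nP .
\]
This is an isomorphism, because $\partial_{xx}+f_0'(\Phi)$ is self-adjoint and Fredholm, with kernel spanned by $P=-\sqrt2\,\Phi'$. By the contraction principle, for small $\nu$, equation \eqref{f2} has a unique small solution. It satisfies $(\phi,n)=O(\nu)$ and is $C^1$ in $\nu>0$. Differentiating \eqref{f2} in $\nu$, we find
\[
(\mathcal M+O(\nu))(\dot\phi,\dot n)=-\ell^2(Q+\nu\partial_\nu Q)=-\ell^2\Big(\frac{P(1-\Phi)}{120}+O(\nu)\Big).
\]
In particular $(\dot\phi,\dot n)=O(\ell^2)$. Multiply by $P$ and integrate. Since $\int P^2(1-\Phi)=\frac12\int P^2$ by symmetry, we obtain \eqref{dm} for $m^*=1/2+n$.

The function $U$ is smooth by elliptic regularity. Moreover $U-\Phi=O(\nu)$ in $H^2(\R;\mathbb H)$. This gives the limits at infinity, and shows that $U-\Phi$ and $U'-\Phi'$ are $O(\nu)$ in $\mathbb H$, uniformly in $x$.

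\medskip\noindent\emph{Step 3: monotonicity.} Let $Z=\Psi(-U')$. Fix $R_0$ such that $\Phi$ is within $q_0$ of $0$ or $1$ outside $[-R_0,R_0]$. For small $\nu$, $Z>0$ on $[-R_0,R_0]$, and \eqref{stable} applies to $U(x)$ for $|x|\ge R_0$. We apply Lemma~\ref{lem:comp}(i) to $-U'$, with $J=DF_{m^*}(U)$ and $E=0$. On the open set $\{Z<0\}$ it gives
\[
-Z''\ge|Z|\,\Psi(-J1)\ge0.
\]
So $Z$ is concave on each component of this set, and tends to $0$ at both ends of the component. This is impossible, hence $Z\ge0$. Then $-Z''\ge-34Z$, and $Z>0$ by the strong maximum principle.
\end{proof}

\subsection{The standing front separates spreading from extinction}

\begin{prop}[Dichotomy for large mutation rates]\label{prop:dich}
Assume \eqref{range} and $\nu=\ell^2/\alpha\le\nu_0$. If $m<m^*(\nu)$, the solution of \eqref{eqy} with datum $\min(1,(L-|x|)_+)$ spreads for all large $L$. If $m\ge m^*(\nu)$, every solution goes extinct.
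\end{prop}

The barriers below are those of Fife and McLeod \cite{FM}, transposed to the order $\preceq$. Step~3 is a squeezing argument, as in \cite{Chen}.

\begin{proof}
We start with three observations. First, when $\rho\le2$, inequality \eqref{kato} applied to $u$ shows that $N=\|\Pi u\|$ satisfies $N_t-N_{xx}\le-(\pi^2\mu-2)N+4$. With \eqref{limsup} and $\nu\le q_0/4$, it follows that every solution satisfies
\begin{equation}\label{absorb}
\|u\|\le\rho+N\le1+\frac{q_0}2,\qquad\text{and so}\qquad u\preceq1+\frac{q_0}2,
\end{equation}
for large $t$. If the datum is independent of $y$ and at most $1$, this holds for all $t\ge0$.

Second, integrating $\Psi(-U')>0$ gives $\Psi(U)>0$ and $\Psi(1-U)>0$. Thus $\|U\|\le1$, and
\begin{equation}\label{shiftm}
F_m(U)-F_{m^*}(U)=(m^*-m)V,\qquad\text{where }V=(1-\langle U\rangle)U\text{ satisfies }\Psi(V)>0 .
\end{equation}

Third, fix $R_1$ such that $U(\xi)$ is within $q_0$ of $0$ or $1$ for $|\xi|\ge R_1$. By \eqref{stable}, for $0\le q\le q_0$,
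\begin{equation}\label{gain}
\min\Big\{\Psi\big(F_m(U-q)-F_m(U)\big),\ \Psi\big(F_m(U)-F_m(U+q)\big)\Big\}\ge
\begin{cases}q/20&\text{if }|\xi|\ge R_1,\\-34q&\text{if }|\xi|\le R_1.\end{cases}
\end{equation}

\medskip\noindent\emph{Step 1: spreading when $m<m^*$.} By \eqref{shiftm} and \eqref{gain}, we can fix $q\in(0,q_0]$ so small that $\Psi(F_m(U-q)-F_{m^*}(U))\ge q/20$ in $\R$. Let
\[
\underline u(t,x)=U(x-X-ct)+U(-x-X-ct)-1-q,\qquad c,X>0 .
\]
For $x\ge0$ and $t\ge0$, the second term tends uniformly to $1$ as $X\to+\infty$. Since $F_{m^*}(1)=0$, we have there
\[
-\cN_m[\underline u]=\big[F_m(U-q)-F_{m^*}(U)\big](x-X-ct)+O(c)+o_{X\to+\infty}(1).
\]
As $\underline u$ is even in $x$, we get $\cN_m[\underline u]\preceq0$ and $\|\underline u\|\le2$ everywhere, for $c$ small and $X$ large. Furthermore, $\underline u(0,x)\preceq U(|x|-X)-q$, which is $\preceq1$ for all $x$ and $\preceq0$ for large $|x|$. So $\underline u(0,\cdot)\preceq u(0,\cdot)$ if $L$ is large. Lemma~\ref{lem:comp} gives $\rho\ge\langle\underline u\rangle$, whence
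\[
\liminf_{t\to+\infty}\ \inf_{|x|\le ct/2}\rho(t,x)\ge1-q>m .
\]
The solution is admissible, so $\rho\le1$ and $\rho_t\ge\rho_{xx}+\rho(1-\rho)(\rho-m)$. Any limit of translates of $\rho$ by $(t_n,x_n)$, with $t_n\to+\infty$ and $|x_n|\le ct_n/4$, satisfies this inequality in $\R^2$ and takes values in $[1-q,1]$. By comparison with the associated ordinary differential equation, it equals $1$. Hence the solution spreads.

\medskip\noindent\emph{Step 2: an upper barrier when $m\ge m^*$.} For $q\in(0,q_0]$, put $q(t)=qe^{-(t-t_0)/20}$ and
\[
\overline u(t,x)=U\big(x-X-K(q-q(t))\big)+q(t).
\]
Then
\[
\cN_m[\overline u]=\frac{q(t)}{20}(-KU'-1)+(m-m^*)V+F_m(U)-F_m(U+q(t)).
\]
Since $\Psi(-U')>0$, by \eqref{shiftm} and \eqref{gain} we can fix $K\ge1$, independent of $q$, $X$ and $t_0$, such that $\cN_m[\overline u]\succeq0$ for $t\ge t_0$. Given a solution $u$, define
\[
\mathcal I=\Big\{X\in\R:\ \liminf_{t\to+\infty}\ \inf_{x\in\R}\Psi\big(U(x-X)-u(t,x)\big)\ge0\Big\}.
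\]
This set is closed, and it contains $[X,+\infty)$ whenever it contains $X$. By \eqref{absorb} and Lemma~\ref{lem:comp}, for all large $t_0$ and all $q\in(0,q_0]$,
\begin{equation}\label{FM}
u(t_0,\cdot)\preceq U(\cdot-X)+q\quad\Longrightarrow\quad X+Kq\in\mathcal I .
\end{equation}
By \eqref{absorb} and the decay of $u(t_0,\cdot)$ at infinity, the premise holds with $q=q_0$ and $X$ large. So $\mathcal I\ne\emptyset$. The same is true of the set $\mathcal I^-$ associated with the reflected solution $u(t,-x)$.

\medskip\noindent\emph{Step 3: extinction when $m\ge m^*$.} Suppose that $\mathcal I$ has a least element $X_*$. Along some sequence $t_n\to+\infty$, $u(t_n+\cdot,\cdot)$ converges locally uniformly to a bounded nonnegative entire solution $u_\infty$, and
\[
Z(t,x):=\Psi\big(U(x-X_*)-u_\infty(t,x)\big)\ge0 .
\]
Since $\mathcal I^-\ne\emptyset$, the mass of $u_\infty(t,x)$, and hence its norm, tends to $0$ as $x\to-\infty$. So $Z(t,-\infty)=1$. By Lemma~\ref{lem:comp}(i), $Z_t-Z_{xx}\ge-34Z$, and therefore $Z(0,\cdot)>0$ in $\R$.

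Choose $R_2$ such that $\sqrt2\,\|U'(\xi)\|\le1/(4K)$ for $|\xi|\ge R_2-1$. Fix $s\in(0,q_0]$ so small that
\[
\Psi\big(U(x-X_*+s)-u_\infty(0,x)\big)>0\qquad\text{for }|x-X_*|\le R_2.
\]
For large $n$, the same holds with $u(t_n,x)$ in place of $u_\infty(0,x)$. For $|x-X_*|\ge R_2$, since $X_*\in\mathcal I$,
\[
\Psi\big(U(x-X_*+s)-u(t_n,x)\big)\ge-\frac s{4K}-o(1)\qquad\text{uniformly as }n\to+\infty .
\]
Thus $u(t_n,\cdot)\preceq U(\cdot-X_*+s)+s/(2K)$ for large $n$. By \eqref{FM}, $X_*-s/2\in\mathcal I$, a contradiction.

Hence $\mathcal I=\R$, and likewise $\mathcal I^-=\R$. Using the first fact for $x\ge0$ and the second for $x\le0$, we obtain
\[
\limsup_{t\to+\infty}\ \sup_\R\rho(t,\cdot)\le\langle U(X)\rangle\qquad\text{for every }X\in\R .
\]
Letting $X\to+\infty$ proves extinction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:sharp}$]
Take $c_2>0$ smaller than both $\nu_0/240$ and $c_1/(1+1/\nu_0)$. By \eqref{dm}, $2m^*(\nu)-1$ increases strictly from $0$ to a value at least $\ell^2\nu_0/240>\ep$ as $\nu$ runs over $(0,\nu_0]$. So there is a unique $\nu^\star\in(0,\nu_0)$ with $m^*(\nu^\star)=m$. Set $\alpha^\star=\ell^2/\nu^\star$.

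If $\alpha\le\ell^2/\nu_0$, Theorem~\ref{th:crit} provides spreading solutions. If $\ell^2/\nu_0\le\alpha<\alpha^\star$, then $m<m^*(\nu)$, and Proposition~\ref{prop:dich} provides them. If $\alpha\ge\alpha^\star$, then $m\ge m^*(\nu)$, and all solutions go extinct by the same proposition. This proves (i) and (ii).

Integrating \eqref{dm} gives $\ep=\ell^2\nu^\star(1/120+O(\nu^\star))$ and $\nu^\star\le240\,\ep/\ell^2$. Hence
\[
\alpha^\star=\frac{\ell^4}{\ep}\Big(\frac1{120}+O(\nu^\star)\Big)=\frac{\ell^4}{120\,\ep}+O(\ell^2),
\]
which is (iii).
\end{proof}

\end{document}
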